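\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\title[Orbits of tuples and subgroups]{Counting orbits of tuples and subgroups\\in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  The automorphism orbits of $k$-tuples in a finite abelian $p$-group of type $\lambda$ are parametrized by filtrations of $\Z^k$.
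  For every $k$ and $\lambda$, their number is given by an explicit polynomial in $p$ with non-negative integer coefficients.
  The corresponding statement for subgroups is shown to be false.
  There exist $\lambda$ and $e$ for which the number of orbits of subgroups of order $p^e$ is not a polynomial in $p$, even on residue classes.
  The proof expresses the number of realizations of a configuration of ten points in the plane as a linear combination of such orbit numbers.
\end{abstract}
\maketitle

\section{Background}
\label{sec:background}
For a prime $p$ and a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_l)$, let
\begin{equation*}
  A_\lambda=\Z/p^{\lambda_1}\Z\oplus\cdots\oplus\Z/p^{\lambda_l}\Z,
\end{equation*}
and let $G_\lambda$ be its automorphism group.
Write $m_j(\lambda)$ for the multiplicity of $j$ in $\lambda$, and $\lambda'$ for the conjugate partition.
We study two numbers: the number $n_{\lambda,k}(p)$ of $G_\lambda$-orbits in $A_\lambda^k$, and the number $s_{\lambda,e}(p)$ of $G_\lambda$-orbits of subgroups of order $p^e$ in $A_\lambda$.

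Miller \cite{Miller} computed $n_{\lambda,1}$.
Dutta and Prasad \cite{DP} ordered the orbits of elements by degeneration, identified them with the ideals of a poset which does not depend on $p$, and found their sizes.
Calvert, Dutta and Prasad \cite{CDP} showed that orbits and degenerations of $k$-tuples are detected by a chain of subgroups of $\Z^k$, but left open the description of the resulting poset.
Anilkumar and Prasad \cite{AP} proved that $n_{\lambda,2}(p)$ is a polynomial of degree $\lambda_1$ and conjectured that its coefficients are non-negative.
Anil Kumar \cite{AK} proved their conjecture.
We know of no such results for $k\geq 3$.

The classification of subgroups up to automorphism is Birkhoff's problem \cite{Birkhoff}.
It is wild \cite{RS}, but this says nothing about polynomiality: the number of isomorphism classes of representations of a wild quiver with given dimension vector is a polynomial, and so is the number of subgroups of order $p^e$ in $A_\lambda$.
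With $\F_p[[t]]$-modules in place of abelian $p$-groups, the sum of $s_{\lambda,e}(p)$ over all partitions $\lambda$ of $n$ counts the nilpotent orbits of a maximal parabolic subgroup of $GL_n(\F_p)$.
Evseev \cite{Evseev} showed that the conjectured polynomiality of the numbers of these orbits would imply Higman's conjecture on conjugacy classes of unitriangular groups.

\section{Outline of this article}
\label{sec:outline}
Both counting problems are approached through the following notion.
\begin{defn*}[Filtration]
  A filtration of a finitely generated abelian group $X$ is an eventually constant chain of subgroups $X=X_0\supset X_1\supset\cdots$ such that $pX_j\subset X_{j+1}$ for all $j$.
  For $j\geq 1$, its $j$th Ulm invariant is
  \begin{equation*}
    u_j=\dim_{\F_p}\ker\big(X_{j-1}/X_j\xrightarrow{\;p\;}X_j/X_{j+1}\big).
  \end{equation*}
\end{defn*}
In Section~\ref{sec:filtrations} the $G_\lambda$-orbits in $\Hom(X,A_\lambda)$ are identified with the filtrations satisfying $u_j\leq m_j(\lambda)$, and their sizes are found.
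The case $X=\Z$ is the one treated in \cite{DP}.
Taking $X=\Z^k$ gives our first main result (Theorem~\ref{theorem:tuples}).
\begin{theorem*}
  For all $\lambda$ and $k$, $n_{\lambda,k}(p)$ is a polynomial in $p$ with non-negative integer coefficients.
  Its degree is $\sum_j c_j(k-c_j)$, where $c_j=\min(\lambda'_j,\lfloor k/2\rfloor)$.
\end{theorem*}
The second (Theorem~\ref{theorem:subgroups}) is that nothing of the kind holds for subgroups.
\begin{theorem*}
  There exist $\lambda$ and $e$ such that, for every $N\geq1$, no polynomial agrees with $s_{\lambda,e}(p)$ at all sufficiently large primes $p\equiv1\pmod N$.
\end{theorem*}
As in the work of Belkale and Brosnan on graph hypersurfaces \cite{BB}, we consider all the counting functions at once.
Let $\cS$ be the set of functions of a prime $p$ which agree, for large $p$, with a finite sum $\sum_i r_i(p)s_{\lambda^i,e_i}(p)$, where the $r_i$ are rational functions with rational coefficients.
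We show in turn that $\cS$ contains certain averages over $G_\lambda$ (Section~\ref{sec:convolution}), certain averages over the triangular group (Section~\ref{sec:rigid}), numbers of triangular matrices with Jordan types prescribed on submatrices (Section~\ref{sec:jordan}), and numbers of graph homomorphisms into a building (Section~\ref{sec:graphs}).
In Section~\ref{sec:ten} these yield the point count of a variety whose Hodge numbers rule out polynomiality.

The proofs apply equally to $\F_p[[t]]$-modules, with $\F_p((t))/\F_p[[t]]$ in place of $\Q/\Z$.
Thus the conjecture on maximal parabolic subgroups mentioned above becomes false when the Jordan type is fixed.
We do not settle that conjecture itself, nor whether $\sum_e s_{\lambda,e}(p)$ is a polynomial.
Our argument locates a counterexample in a very large finite set of pairs $(\lambda,e)$, without singling one out.

\section{Filtrations and orbits}
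\label{sec:filtrations}
A homomorphism $\phi:X\to A_\lambda$ defines a filtration $X_j(\phi)=\phi^{-1}(p^jA_\lambda)$, which ends in $\ker\phi$.
Following \cite{DP}, say that $\phi$ \emph{degenerates} to $\psi:X\to A_\mu$ if $\psi=\theta\phi$ for some $\theta:A_\lambda\to A_\mu$.

In the next theorem, part (1) and the injectivity in part (2) are from \cite{CDP}.
Filtered groups and their Ulm invariants come from the theory of valuated groups \cite{HRW,RW}, to which the description of the image is closely related.
\begin{theorem}
  \label{theorem:orbits}
  Let $X$ be a finitely generated abelian group.
  \begin{enumerate}
  \item $\phi$ degenerates to $\psi$ if and only if $X_j(\phi)\subset X_j(\psi)$ for all $j$.
  \item The map $\phi\mapsto X_\bullet(\phi)$ induces a bijection from $G_\lambda\backslash\Hom(X,A_\lambda)$ onto the set of filtrations of $X$ with $u_j\leq m_j(\lambda)$ for all $j$.
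  \item The orbit corresponding to $X_\bullet$ has cardinality
    \begin{equation*}
      \prod_{j\geq1}\Big(|X/X_j|^{m_j(\lambda)}\prod_{i=0}^{u_j-1}\big(1-p^{i-m_j(\lambda)}\big)\Big).
    \end{equation*}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Given a filtration, let $M_j$ be the annihilator of $X_j$ in $\Hom(X,\Q/\Z)$, and put $M_j=0$ for $j<0$.
  Then $M_j$ has order $|X/X_j|$, is killed by $p^j$, and contains $M_{j-1}+pM_{j+1}$.
  The latter group is the annihilator of $X_{j-1}\cap p^{-1}X_{j+1}$, so
  \begin{equation*}
    T_j=M_j/(M_{j-1}+pM_{j+1})
  \end{equation*}
  is an $\F_p$-vector space of dimension $u_j$.

  Embed each $\Z/p^{\lambda_i}\Z$ in $\Q/\Z$.
  A homomorphism $\phi:X\to A_\lambda$ is then a list of characters $\chi_i$ with $p^{\lambda_i}\chi_i=0$, and the annihilator of $X_j(\phi)$ is
  \begin{equation}
    \label{eq:annihilator}
    M_j(\phi)=\sum_i\Z\,p^{\max(\lambda_i-j,0)}\chi_i .
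  \end{equation}
  This is the set of composites of $\phi$ with characters of $A_\lambda$ killed by $p^j$.
  If $M_j(\psi)\subset M_j(\phi)$ for all $j$, the $i$th coordinate of $\psi$ lies in $M_{\mu_i}(\phi)$, and so equals $\theta_i\phi$ for some $\theta_i:A_\lambda\to\Z/p^{\mu_i}\Z$.
  Thus $\phi$ degenerates to $\psi$.
  The converse is clear, and (1) follows.
  Tuples in $A_\lambda$ which degenerate to each other lie in the same orbit \cite[Section~3]{CDP}, so the map in (2) is injective.

  Now fix a filtration $X_\bullet$.
  We claim that $X_\bullet(\phi)=X_\bullet$ if and only if $\chi_i\in M_{\lambda_i}$ for all $i$ and, for each $j$, the $\chi_i$ with $\lambda_i=j$ span $T_j$.
  These conditions are necessary, because the terms of (\ref{eq:annihilator}) with $\lambda_i\neq j$ lie in $M_{j-1}(\phi)+pM_{j+1}(\phi)$.
  If they hold, then $M_j=M_j(\phi)+M_{j-1}+pM_{j+1}$ for all $j$.
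  Substituting this relation into itself gives, for every $r$,
  \begin{equation*}
    M_j=M_j(\phi)+\sum_{i=0}^r p^iM_{j-r+2i}.
  \end{equation*}
  One power of $p$ kills all the groups $M_j$, so the sum vanishes for large $r$.
  This proves the claim.
  Hence $X_\bullet$ occurs exactly when $u_j\leq m_j(\lambda)$ for all $j$, and (3) follows by counting the lists of $m_j(\lambda)$ elements of $M_j$ which span $T_j$.
\end{proof}
Note that if $u_j=0$ for all $j>a$, then $X_j=X_a$ for all $j\geq a$.
Indeed, each later quotient $X_{j-1}/X_j$ embeds in the next one, and these quotients are eventually zero.

\section{Enumeration of orbits of tuples}
\label{sec:tuples}
Let $\qbin ab$ denote the Gaussian binomial coefficient at $p$, taken to be zero unless $0\leq b\leq a$.
The number of subspaces of codimension $b$ in $\F_p^k$ which meet a given $a$-dimensional subspace in dimension $u$ is
\begin{equation*}
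  t(a,b,u)=p^{(a-u)(k-b-u)}\qbin au\qbin{k-a}{k-b-u}.
\end{equation*}
\begin{theorem}
  \label{theorem:tuples}
  Let $h=\lambda_1$. Then
  \begin{equation}
    \label{eq:tuples}
    n_{\lambda,k}(p)=\sum\qbin k{d_1}\prod_{j=1}^h t(d_j,d_{j+1},u_j),
  \end{equation}
  where $d_{h+1}=0$, and the sum is over all integers $0\leq d_j\leq k$ and $0\leq u_j\leq m_j(\lambda)$ for $1\leq j\leq h$.
  In particular $n_{\lambda,k}(p)$ is a polynomial with non-negative integer coefficients.
  Its degree is $\sum_jc_j(k-c_j)$, where $c_j=\min(\lambda'_j,\lfloor k/2\rfloor)$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{theorem:orbits} we must count the filtrations of $\Z^k$ which are constant from $X_h$ on and satisfy $u_j\leq m_j(\lambda)$.
  Put $d_j=\dim X_{j-1}/X_j$.
  There are $\qbin k{d_1}$ choices for $X_1$.
  Suppose that $X_1,\dots,X_j$ have been chosen.
  Since $X_j$ is free of rank $k$, choosing $X_{j+1}$ amounts to choosing a subspace of codimension $d_{j+1}$ in $X_j/pX_j\cong\F_p^k$.
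  Its intersection with the $d_j$-dimensional subspace $pX_{j-1}/pX_j$ has dimension $u_j$.
  This gives (\ref{eq:tuples}).

  Since $d_j-d_{j+1}\leq u_j\leq m_j(\lambda)$, we have $d_j\leq\lambda'_j$.
  At most $\prod_j\qbin k{d_j}$ filtrations have given $d_j$'s, so the degree is at most $\sum_jc_j(k-c_j)$.
  The term with $d_j=c_j$ and $u_j=c_j-c_{j+1}$ attains this bound.
\end{proof}
\begin{example}
  For $\lambda=(2,1)$ and $k=1,2,3$, formula (\ref{eq:tuples}) gives
  \begin{equation*}
    4,\qquad p^2+5p+5,\qquad 2p^4+4p^3+7p^2+5p+4.
  \end{equation*}
\end{example}

\section{Subgroups and convolution}
\label{sec:convolution}
Consider functions $f(X,g)$, invariant under isomorphism, of a finite abelian $p$-group $X$ and an automorphism $g$ of $X$, defined for every prime $p$.
They form an associative ring under the convolution
\begin{equation*}
  (f*f')(X,g)=\sum_{Y\subset X,\;gY=Y}f(X/Y,g)\,f'(Y,g).
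\end{equation*}
The unit $\delta$ is the indicator function of the trivial group.
Let $\one$ be the constant function $1$.
For a partition $\kappa$, let $\langle f\rangle_\kappa$ be the average of $f(A_\kappa,g)$ over $g\in G_\kappa$.

Let $F_\lambda(X,g)$ be the number of $g$-stable filtrations of $X$ which end in $0$ and satisfy $u_j\leq m_j(\lambda)$ for all $j$.
By Theorem~\ref{theorem:orbits}, orbits of subgroups of $A_\lambda$ correspond to isomorphism classes of groups with a filtration satisfying these two conditions.
Burnside's lemma gives
\begin{equation}
  \label{eq:burnside}
  s_{\lambda,e}(p)=\sum_{|\kappa|=e}\langle F_\lambda\rangle_\kappa .
\end{equation}
The same theorem shows that
\begin{equation}
  \label{eq:top}
  \text{if }|X|\geq p^{|\lambda|},\text{ then }F_\lambda(X,g)=
  \begin{cases}
    1&\text{if }X\cong A_\lambda,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
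Let $\cA$ be the set of functions which, for each $D$, agree on all groups of order at most $p^D$ with a finite linear combination of the $F_\lambda$, with integer coefficients independent of $p$.
It contains $\delta=F_\emptyset$.
\begin{lemma}
  \label{lemma:ring}
  The set $\cA$ is closed under convolution, and contains $\one$ and its convolution inverse $\one^{-1}$.
\end{lemma}
\begin{proof}
  A filtration has $u_j=0$ for $a<j<b$ if and only if
  \begin{equation}
    \label{eq:gap}
    X_j=\{x\in X_a: p^{b-j}x\in X_b\}\quad\text{for }a\leq j\leq b.
  \end{equation}
  Indeed, if these $u_j$ vanish and $x$ lies in $X_{i-1}$ but not in $X_i$, where $a<i\leq b$, then $p^{b-i}x\notin X_b$; this gives (\ref{eq:gap}).
  The converse is immediate.

  Given $\lambda$, $\mu$ and $D$, take $a\geq\lambda_1$ and $b=a+D+1$.
  Let $\nu$ consist of the parts of $\lambda$, of $D$ parts equal to $b$, and of the parts of $\mu$ each increased by $b$.
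  Suppose that $|X|\leq p^D$.
  In a filtration counted by $F_\nu$, the terms between $X_a$ and $X_b$ are given by (\ref{eq:gap}), and in particular $X_{a+1}=X_a$.
  The condition $u_b\leq D$ is vacuous.
  Such a filtration therefore amounts to a pair of stable subgroups $X_a\supset X_b$, a filtration of $X/X_a$ counted by $F_\lambda$, and a filtration of $X_b$ counted by $F_\mu$.
  So $F_\nu=F_\lambda*\one*F_\mu$ on these groups.
  It follows that $f*\one^s*f'\in\cA$ for all $f,f'\in\cA$ and all convolution powers $\one^s$ with $s\geq1$.

  On groups of order at most $p^D$ we have $(\one-\delta)^{D+1}=0$, and hence $\one^s=\sum_{r=0}^D\binom sr(\one-\delta)^r$ for all $s\in\Z$.
  This is a polynomial in $s$ of degree at most $D$, so its value at any integer is an integer combination of its values at $1,\dots,D+1$.
  Therefore $f*\one^s*f'\in\cA$ for every $s\in\Z$.
\end{proof}
The next proof exchanges homomorphisms for extensions by duality, a device also used in \cite{Evseev}.
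\begin{lemma}
  \label{lemma:average}
  If $f\in\cA$, then $\langle f\rangle_\kappa\in\cS$ for every partition $\kappa$.
\end{lemma}
\begin{proof}
  Since $f=(f*\one^{-1})*\one$, it suffices to treat $f=F_\beta*\one$ for a partition $\beta$.
  This function counts all stable filtrations with $u_j\leq m_j(\beta)$, whether or not they end in $0$.
  By Theorem~\ref{theorem:orbits}, $\langle f\rangle_\kappa$ is the number of orbits of $G_\kappa\times G_\beta$ in $\Hom(A_\kappa,A_\beta)$.
  The Pontryagin dual of this group is
  \begin{equation*}
    \Hom(A_\beta,\Q/\Z)\otimes A_\kappa\cong\Ext(A_\beta,A_\kappa).
  \end{equation*}
  An automorphism of a finite abelian group has as many fixed points as its dual, so the numbers of orbits in $\Hom$ and in $\Ext$ are equal.
  Thus $\langle f\rangle_\kappa$ is the number of isomorphism classes of pairs $Y\subset X$ with $Y\cong A_\kappa$ and $X/Y\cong A_\beta$.
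  By (\ref{eq:top}), this number is
  \begin{equation*}
    \sum_{|\rho|=|\beta|+|\kappa|}\langle F_\beta*F_\kappa\rangle_\rho,
  \end{equation*}
  which lies in $\cS$ by Lemma~\ref{lemma:ring} and (\ref{eq:burnside}).
\end{proof}
For a linear operator $g$ on an $\F_p$-vector space, let $\gamma_d(g)$ be the number of $g$-stable subspaces of dimension $d$.
\begin{lemma}
  \label{lemma:mark}
  For $0\leq d\leq n$ there exists $J_{n,d}\in\cA$ with the following property.
  If $X$ is generated by $n$ elements, then $J_{n,d}(X,g)$ equals $\gamma_d(g)$ when $X\cong\F_p^n$, and $0$ otherwise.
\end{lemma}
\begin{proof}
  Let $E(X,g)$ be $\gamma_d(g)$ if $X\cong\F_p^n$, and $0$ otherwise.
  Put $E'(X,g)=E(X[p],g)$, where $X[p]$ is the kernel of multiplication by $p$.

  Suppose that $|X|\leq p^D$, and let $b=D+1$.
  Consider the filtrations ending in $0$ with $u_j=0$ for $j\neq b,b+1$.
  By (\ref{eq:gap}) they correspond to the subgroups $X_b$ of $X[p]$, and they have $u_{b+1}=\dim X_b$ and $u_b=\dim X[p]/X_b$.
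  So $E'$ counts the stable ones with $u_b=n-d$ and $u_{b+1}=d$.
  By inclusion and exclusion, $E'\in\cA$.

  The groups generated by $n$ elements are closed under passing to subgroups and quotients, and on them $E'=\one*E$.
  Take $J_{n,d}=\one^{-1}*E'$.
\end{proof}

\section{Rigid chains of lattices}
\label{sec:rigid}
Fix $n\geq2$ and write $(a,b]=\{a+1,\dots,b\}$.
A set $C\subset\{1,\dots,n-1\}$ of \emph{cuts} divides $(0,n]$ into \emph{pieces} $(a,b]$, where $a$ and $b$ are consecutive elements of $C\cup\{0,n\}$.
For an $n\times n$ matrix $g$, let $g^C$ be its block diagonal part with respect to these pieces.
A \emph{schedule} is a sequence
\begin{equation*}
  \emptyset=C_0\subset\cdots\subset C_{n-1}=\{1,\dots,n-1\}\supset\cdots\supset C_{2n-2}=\emptyset
\end{equation*}
in which one cut is added or removed at a time.

Given a schedule, we construct a path $0=x^0,x^1,\dots,x^T$ in $\Z^n$ by specifying its steps $y^v=x^v-x^{v-1}$.
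Let $1_I$ denote the indicator vector of $I$, and call $x_c-x_{c+1}$ the \emph{slope} of $x$ at $c$.
The path passes through stages $r=0,\dots,2n-2$, as follows.
\begin{itemize}
\item At each stage it takes any chosen number of \emph{idle} steps $1_{(0,n]}$.
\item If $C_{r+1}=C_r\cup\{c\}$, it reaches stage $r+1$ by the step $1_{(0,c]}$.
\item If $C_{r+1}$ is $C_r$ with $c$ removed, it first takes the step $1_{(0,c']}$ for every $c'\in C_r$.
  It then reaches stage $r+1$ by the \emph{closing} step $\sigma(1_{(0,a]}+1_{(c,b]})$.
  Here $(a,c]$ and $(c,b]$ are pieces of $C_r$, and $\sigma$ is the current slope at $c$.
\end{itemize}
A closing step reduces the slope at $c$ to zero, and otherwise only raises the slopes at $a$ and $b$.
So all slopes remain non-negative, and at stage $r$ the slope at $c$ is positive exactly when $c\in C_r$.
In particular $x^T=(h,\dots,h)$ for some $h$.

The next lemma says that a closed chain of lattices with these step types has no freedom.
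The splitting used in its proof is a simple case of the principle that equality in a Horn inequality yields a direct summand \cite{BDL}.
\begin{lemma}
  \label{lemma:rigid}
  Let $I$ be a piece of some $C_r$ with $r\geq n-1$.
  Let $L_0\supset\cdots\supset L_T=p^hL_0$ be $\Z_p$-lattices of rank $|I|$ such that $L_{v-1}/L_v\cong\bigoplus_{i\in I}\Z/p^{y^v_i}\Z$ for all $v$.
  Then $L_0$ has a basis $(e_i)_{i\in I}$ such that
  \begin{equation}
    \label{eq:flat}
    L_v=\bigoplus_{i\in I}p^{x^v_i}\Z_pe_i\quad\text{for all }v.
  \end{equation}
\end{lemma}
\begin{proof}
  We use induction on $|I|$, the case $|I|=1$ being trivial.
  Otherwise $I$ is formed from pieces $I'=(a,c]$ and $I''=(c,b]$ by a closing step $y^w$.
  All later steps are constant on $I$, so $L_w$ is a scalar multiple of $L_T$, and hence of $L_0$.
  By the elementary divisor theorem for $L_w\subset L_{w-1}$, there is a basis of $L_0$ for which (\ref{eq:flat}) holds when $v\geq w-1$.
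  Let $V'$ and $V''$ be the $\Q_p$-spans of the basis vectors indexed by $I'$ and $I''$, and let $\pi$ be the projection onto $V'$ along $V''$.

  For $v<w$, every coordinate of $y^v$ in $I'$ is at least as large as every coordinate in $I''$.
  This is clear except for closing steps.
  The cut $c$ is still present during an earlier closing step, which is therefore either maximal on all of $(0,c]$ or zero on all of $(c,n]$.
  Consequently a subgroup or quotient of $L_{v-1}/L_v$ with $|I'|$ generators has length at most $\sum_{i\in I'}y^v_i$, with equality only if its type is $(y^v_i)_{i\in I'}$.

  Apply this to $(L_{v-1}\cap V')/(L_v\cap V')$ and to $\pi L_{v-1}/\pi L_v$.
  In both cases the lengths for $v<w$ add up to $\sum_{i\in I'}x_i^{w-1}$, so equality holds for each $v$.
  Thus $L_v\cap V'$ and $\pi L_v$ have the same index in $L_0\cap V'=\pi L_0$, and they coincide.
  Hence $L_v=(L_v\cap V')\oplus(L_v\cap V'')$ for all $v$, and the two summands satisfy the hypotheses of the lemma for $I'$ and $I''$.
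\end{proof}
Let $B$ be the group of invertible lower triangular $n\times n$ matrices over $\F_p$.
\begin{lemma}
  \label{lemma:monomials}
  For every schedule, the average over $g\in B$ of any monomial in the quantities $\gamma_d(g^{C_r})$ lies in $\cS$.
\end{lemma}
\begin{proof}
  Take one idle step at stage $r$ for each factor $\gamma_d(g^{C_r})$ of the monomial, and associate $f_v=J_{n,d}$ to this step.
  To every other step associate $f_v=F_\rho$, where $\rho$ consists of the non-zero coordinates of $y^v$.
  Let $f=f_1*\cdots*f_T$, which lies in $\cA$, and let $\kappa$ have $n$ parts equal to $h$.

  Every subquotient of $A_\kappa$ is generated by $n$ elements, and the coordinates of all the steps add up to $|\kappa|$.
  By (\ref{eq:top}) and Lemma~\ref{lemma:mark}, $f(A_\kappa,g)$ counts the $g$-stable chains of subgroups whose successive quotients have types $y^1,\dots,y^T$, together with a stable subspace of the assigned dimension in each idle quotient.
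  Therefore $\langle f\rangle_\kappa$ is the number of orbits of $GL_n(\Z_p)$ on such marked chains in $\Z_p^n/p^h\Z_p^n$.
  By Lemma~\ref{lemma:rigid} with $I=(0,n]$, the unmarked chains form a single orbit.
  So $\langle f\rangle_\kappa$ counts the orbits of the stabilizer $H$ of the chain (\ref{eq:flat}) on the choices of subspaces.

  The group $H$ consists of the $g\in GL_n(\Z_p)$ for which $g_{ij}$ has valuation at least $\max_v(x^v_i-x^v_j)$ for all $i$ and $j$.
  This bound is zero for $i\geq j$ and positive for $i<j$, so reduction modulo $p$ is a surjection $g\mapsto\bar g$ from $H$ onto $B$.
  Let $x$ be a point of the path at stage $r$.
  On an idle quotient starting at $x$, the element $g$ acts by the matrix $(p^{x_j-x_i}g_{ij})$ modulo $p$.
  For $i\geq j$, its entry is $\bar g_{ij}$ if $i$ and $j$ lie in the same piece of $C_r$, and $0$ otherwise.

  For $i<j$ the entry is $0$, because $x^v_i-x^v_j>x_i-x_j$ for some $v$.
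  If $x_i=x_j$, this happens at stage $n-1$.
  Otherwise some $c\in C_r$ satisfies $i\leq c<j$.
  The steps from $x$ until just before the next closing step are non-increasing vectors and include $1_{(0,c]}$, so it happens there.

  Thus $g$ acts as $\bar g^{C_r}$.
  By Burnside's lemma $\langle f\rangle_\kappa$ is the required average, and Lemma~\ref{lemma:average} applies.
\end{proof}

\section{Jordan types}
\label{sec:jordan}
Call a family of intervals \emph{laminar} if any two of its members are nested or disjoint.
\begin{lemma}
  \label{lemma:jordan}
  Let $\mathcal I$ be the union of two laminar families of intervals in $(0,n]$, and let a partition $\tau_I$ be given for each $I\in\mathcal I$.
  Then the number of strictly lower triangular $n\times n$ matrices over $\F_p$ whose principal submatrix on each $I\in\mathcal I$ has Jordan type $\tau_I$ lies in $\cS$.
\end{lemma}
\begin{proof}
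  Define the \emph{shape} of a triangular matrix $g$ to be the multiset of the Jordan types at its eigenvalues.
  Each $\gamma_d(g)$ is a polynomial in $p$ depending only on the shape \cite[Chapter~II]{Macdonald}.
  We claim that these polynomials distinguish a one-element shape $\{\tau\}$ from every other shape.
  First, the constant term of $\gamma_1$ is the number of eigenvalues.
  Next, let $z$ be nilpotent of type $\tau$.
  A stable subspace of dimension $d$ is either contained in $\ker z^{d-1}$ or cyclic.
  The number of the former depends only on $\tau'_1,\dots,\tau'_{d-1}$, and the number of the latter is
  \begin{equation*}
    p^{\tau'_1+\cdots+\tau'_{d-1}}(p^{\tau'_d}-1)/(p^d-p^{d-1}).
  \end{equation*}
  So the $\gamma_d$ determine the $\tau'_d$ successively, which proves the claim.

  There are finitely many shapes.
  By interpolation, for large $p$ the indicator function of the shape $\{\tau\}$ is a fixed polynomial in $\gamma_1,\dots,\gamma_n$ whose coefficients are rational functions of $p$.
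  An element of $B$ with only one eigenvalue is the sum of one of $p-1$ scalars and a strictly lower triangular matrix $z$.
  Lemma~\ref{lemma:monomials} now shows that, for any schedule, the number of $z$ for which all the $z^{C_r}$ have prescribed Jordan types lies in $\cS$.

  These types determine the type of $z$ on each piece $I$ of each $C_r$, by induction on $|I|$.
  Indeed, if $|I|>1$, there are two consecutive sets in the schedule whose pieces differ only in that $I$ is split in two.
  Finally, there is a schedule in which every $I\in\mathcal I$ occurs as a piece.
  For its first half, add the endpoints of the intervals of the first family, longer intervals first, and then the remaining cuts.
  For its second half, do the same with the second family and reverse the order.
  Summing over the appropriate types of the $z^{C_r}$ completes the proof.
\end{proof}

\section{Graphs in a building}
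\label{sec:graphs}
Let $O=\F_p[[t]]$.
Let $\cB$ be the graph whose vertices are the homothety classes of $O$-lattices in $\F_p((t))^3$, two classes being adjacent if they have representatives with $t\Lambda\subsetneq\Lambda'\subsetneq\Lambda$.
Colour each class by the colength modulo $3$ of a representative contained in $O^3$.

Let $\Gamma$ be a finite connected graph, properly coloured by $\Z/3\Z$, with a base vertex of colour $0$.
Let $\hom(\Gamma)$ be the number of colour-preserving graph homomorphisms $\Gamma\to\cB$ taking the base vertex to the class of $O^3$.
\begin{lemma}
  \label{lemma:planar}
  If $\Gamma$ is planar, then $\hom(\Gamma)\in\cS$.
\end{lemma}
\begin{proof}
  We may assume that $\Gamma$ has an edge.
  Draw $\Gamma$ on the sphere and walk once around a spanning tree, starting at the base vertex and visiting $v_0,v_1,\dots,v_m=v_0$.
  The intervals $(i,j]$ between successive visits to the same vertex form a laminar family.
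  Each edge outside the tree joins two visits $i<j$.
  These edges do not cross in the disc complementary to the tree, so they give a second laminar family of intervals $(i,j]$.
  Add the intervals $(i-1,i]$ to this family.

  The image of the walk under a homomorphism lifts uniquely to a chain $O^3=\Lambda_0\supset\cdots\supset\Lambda_m$ with $t\Lambda_{i-1}\subsetneq\Lambda_i\subsetneq\Lambda_{i-1}$.
  The colength $a_i$ of $\Lambda_i$ is determined by the colours, and $\Lambda_m=t^{n/3}O^3$, where $n=a_m$.
  Nested lattices have equal or adjacent classes exactly when the three parts of the type of their quotient (zeros included) differ by at most one.
  There is one such type of each size.
  So homomorphisms correspond to chains from $O^3$ to $t^{n/3}O^3$ with colengths $a_i$ in which $\Lambda_i/\Lambda_j$ has this type for every $(i,j]$ in the two families.

  Such a chain has $(p+1)^r$ refinements to a complete $t$-stable flag in $O^3/t^{n/3}O^3\cong\F_p^n$, where $r$ is the number of steps of colength two.
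  Count in two ways the pairs consisting of a nilpotent operator of type $(n/3,n/3,n/3)$ on $\F_p^n$ and a complete stable flag with the prescribed types on the intervals $(a_i,a_j]$.
  This gives
  \begin{equation*}
    \frac{(p+1)^r\hom(\Gamma)}{|GL_3(O/t^{n/3}O)|}=\frac{R}{|B|},
  \end{equation*}
  where $R$ is the number of strictly lower triangular matrices having the prescribed types on these intervals and on $(0,n]$.
  By Lemma~\ref{lemma:jordan}, $R\in\cS$.
\end{proof}
Say that $\Gamma$ is a \emph{string graph} if its vertices can be represented by trees drawn in the plane so that two trees meet exactly when the vertices are adjacent.
We require that there be finitely many meeting points, each a transversal crossing of just two edges.
The proof below is a counting analogue of Schmidt's commutation relation for adjacent vertices in the quantum automorphism group of a graph of girth at least five \cite{Schmidt}.
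\begin{lemma}
  \label{lemma:string}
  If $\Gamma$ is a string graph, then $\hom(\Gamma)\in\cS$.
\end{lemma}
\begin{proof}
  Remove a small disc around each crossing, so that the trees fall into fragments.
  Each fragment inherits a colour.
  The boundary of each disc meets fragments $x,y,x',y'$ in this order, where $x,x'$ come from one tree and $y,y'$ from another.
  Let $\Gamma_0$ be the graph on the fragments with the edges $xy$, $yx'$, $x'y'$, $y'x$ for each disc, based at a fragment of the base tree.
  It is connected and planar.
  Homomorphisms from $\Gamma$ are the same as homomorphisms from $\Gamma_0$ under which $x=x'$ and $y=y'$ at every disc.

  Under any colour-preserving homomorphism $\Gamma_0\to\cB$, at least one of these two equalities holds at each disc.
  Indeed, after exchanging the letters if necessary, the images are represented by lattices such that each of $x,x'$ has colength one in each of $y,y'$.
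  If $x\neq x'$, then $y=x+x'=y'$.
  In terms of indicator functions, therefore,
  \begin{equation*}
    [x=x'][y=y']=[x=x']+[y=y']-1.
  \end{equation*}
  Multiply these identities over all discs, expand, and sum over all homomorphisms from $\Gamma_0$.
  This expresses $\hom(\Gamma)$ as a signed sum of numbers $\hom(\Gamma_1)$, where $\Gamma_1$ is obtained from $\Gamma_0$ by identifying at most one opposite pair at each disc.
  Each identification can be made across its disc, so $\Gamma_1$ is planar and Lemma~\ref{lemma:planar} applies.
\end{proof}

\section{Ten points in the plane}
\label{sec:ten}
Let $W\subset(\PP^2)^{10}$ be the scheme over $\Z$ of tuples $(P_i)_{i\in\Z/10\Z}$ such that, for every $i$, the points $P_i,P_{i+1},P_{i+3}$ are collinear and the points $P_i,P_{i+1},P_{i+2}$ are not.
The collinear triples form the cyclic $10_3$ configuration.
Elkies found that some $10_3$ configurations have non-quasipolynomial point counts (see \cite[Section~4]{KKLPW}), and Sink \cite{Sink} showed that four of them give K3 surfaces.
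We verify directly what is needed here.
\begin{lemma}
  \label{lemma:count}
  The function $p\mapsto|W(\F_p)|$ lies in $\cS$.
\end{lemma}
\begin{proof}
  A point of $W$ is the same as a choice of points $P_i$ and lines $\ell_i$ such that $\ell_i$ contains $P_{i-1}$, $P_i$ and $P_{i+2}$, but not $P_{i+1}$.
  For $K\subset\Z/10\Z$, let $\Gamma_K$ be the graph with vertices $\ell_i$ of colour $1$, vertices $P_i$ of colour $2$, and a base vertex joined to all of them.
  Join $\ell_i$ to $P_{i-1}$, $P_i$ and $P_{i+2}$, and also to $P_{i+1}$ if $i\in K$.
  The neighbours of $O^3$ in $\cB$ form the incidence graph of lines and points in $\PP^2(\F_p)$.
  Hence
  \begin{equation*}
    |W(\F_p)|=\sum_K(-1)^{|K|}\hom(\Gamma_K),
  \end{equation*}
  and it suffices to show that $\Gamma_K$ is a string graph.

  Delete the base vertex and contract each edge $P_i\ell_i$ to a vertex $i$.
  The remaining edges join $i$ to $i+1$ or to $i+2$.
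  They form a pentagonal antiprism with some edges doubled, which is planar.
  In a plane drawing of it, represent each of $P_i$ and $\ell_i$ by the star formed by its own half-edges at $i$.
  Perturb and slightly extend the stars so that the two stars at $i$ cross near $i$, and the two halves of each edge cross near its midpoint.
  Finally, represent the base vertex by an arc in general position which crosses every star.
\end{proof}
\begin{lemma}
  \label{lemma:surface}
  The complex variety $W_\C$ has dimension $10$.
  One of its components is birational to $\PP^8\times S$, where $S$ is a smooth projective surface with $h^{0,2}(S)>0$.
\end{lemma}
\begin{proof}
  First consider tuples with $P_{i+3}=P_i$ for some $i$; by symmetry, let $P_3=P_0$.
  There are six parameters for $P_0,P_1,P_2$ and one for each of $P_4,\dots,P_7$.
  We have $P_7\neq P_0$, since the line $P_4P_5$ contains $P_7$ but not $P_3$.
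  So $P_8$ is the intersection of the distinct lines $P_5P_6$ and $P_7P_0$.
  Also $P_9$ is the intersection of $P_0P_2$ and $P_6P_7$, which are distinct because only the first contains $P_5$.
  This locus therefore has dimension at most $10$.

  Any other tuple is carried by a unique element of $PGL_3(\C)$ to one in which $P_0,P_1,P_2$ are the coordinate points, $P_3=(1,1,0)$ and $P_4=(0,1,1)$.
  Then
  \begin{equation*}
    P_5=(1,1,b),\qquad P_6=(1,1+c,c),\qquad P_9=(1,0,a)
  \end{equation*}
  for some $a,b,c$.
  These determine $P_7=P_4P_5\cap P_6P_9$ and $P_8=P_5P_6\cap P_7P_0$.
  Put $m=1+a-b$.
  For general $(a,b,c)$, the collinearities other than that of $P_7,P_8,P_0$ force
  \begin{equation}
    \label{eq:points}
    \begin{aligned}
      P_7&=(cm-b)P_4+(1+a)P_5=mP_6+bP_9,\\
      P_8&=(c-a)P_5+(a-b)P_6=(c-b)P_9+(cm-b)P_1.
    \end{aligned}
  \end{equation}
  With $u=c-b-bc$, the remaining collinearity is the vanishing of
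  \begin{align*}
    \Phi&=(cm+ab)(cm-b)-am(1+c)(c-b)\\
    &=(bc-u)a^2+u(c+2b-1)a+(1-b)cu.
  \end{align*}
  As $\Phi\neq0$, this locus too has dimension at most $8+2$.

  Conversely, suppose that $\Phi=0$ and $bm(1+c)(cm-b)(c-a)\neq0$.
  Then (\ref{eq:points}) defines a tuple with all the required collinearities and with $P_{i+2}\neq P_i$ for all $i$.
  By induction on $i$, no three consecutive points are collinear, so the tuple lies in $W$.

  Put $x=1/u$, $\alpha=c^4+10c^2+1$ and $\beta=c^2-c+1$, so that $\C(b,c)=\C(x,c)$.
  The discriminant of $\Phi$ with respect to $a$ is
  \begin{equation*}
    \frac{u^4}{(1+c)^2}\big({-4c^3x^3}+\alpha x^2+4\beta x+4\big),
  \end{equation*}
  which is not a square.
  So the surface $\Phi=0$ has a component on which $a$ has degree two over $\C(b,c)$.
  None of the factors excluded above vanishes identically on this component, since each has degree at most one in $a$.
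  Putting $\xi=-4c^3x$, we obtain a component of $W_\C$ birational to $\PP^8\times S$, where $S$ is the minimal elliptic surface over the $c$-line given by
  \begin{equation*}
    \eta^2=\xi^3+\alpha\xi^2-16c^3\beta\xi+64c^6.
  \end{equation*}
  The cubic on the right has discriminant
  \begin{equation*}
    \Delta=256c^6\big(\alpha^2(\beta^2-\alpha)+64c^3\beta^3-72c^3\alpha\beta-432c^6\big).
  \end{equation*}
  Since $\beta^2-\alpha=-c(2c^2+7c+2)$, the polynomial $\Delta$ has degree $17$ and vanishes to order $7$ at $c=0$.
  The $j$-invariant $256(\alpha^2+48c^3\beta)^3/\Delta$ thus has poles of order $7$ at $0$ and at $\infty$.
  The fibres there have Euler number at least $7$ each.
  The Euler numbers of all fibres are non-negative and add up to $12(1+h^{0,2}(S))$ \cite[Section~6]{SS}.
  Hence $h^{0,2}(S)>0$.
\end{proof}
We shall use the following theorem of Katz \cite{Katz}.
Let $V$ be a separated scheme of finite type over a finitely generated subring $R$ of $\C$.
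If there is a polynomial $P$ such that $|V(\F_q)|=P(q)$ for every homomorphism from $R$ to a finite field $\F_q$, then the Hodge--Deligne polynomial of $V_\C$ is $E(V_\C;x,y)=P(xy)$.
\begin{theorem}
  \label{theorem:subgroups}
  There exist $\lambda$ and $e$ such that, for every $N\geq1$, no polynomial agrees with $s_{\lambda,e}(p)$ at all sufficiently large primes $p\equiv1\pmod N$.
\end{theorem}
\begin{proof}
  Suppose not.
  By Lemma~\ref{lemma:count}, there are an integer $N$ and a rational function $P$ such that $|W(\F_p)|=P(p)$ for all large primes $p\equiv1\pmod N$.
  Since $P$ takes integer values at infinitely many integers, it is a polynomial.

  By Chebotarev's theorem, the Frobenius elements at these primes are dense in the absolute Galois group of $\Q(\zeta_N)$.
  The Grothendieck trace formula then shows that the alternating trace of this group on the compactly supported $\ell$-adic cohomology of $W$ is $P$ evaluated at the inverse cyclotomic character.
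  Applying the trace formula again, $|W(\F_q)|=P(q)$ for all prime powers $q\equiv1\pmod N$ of sufficiently large characteristic.
  By Katz's theorem, $E(W_\C;x,y)$ is a polynomial in $xy$.

  On the other hand, let $V_1,\dots,V_r$ be smooth projective models of the $10$-dimensional components of $W_\C$.
  The difference between $E(W_\C)$ and $\sum_iE(V_i)$ is an integer combination of Hodge--Deligne polynomials of varieties of dimension at most $9$.
  So the coefficient of $x^{10}y^8$ in $E(W_\C)$ is
  \begin{equation*}
    \sum_ih^{10,8}(V_i)=\sum_ih^{0,2}(V_i).
  \end{equation*}
  This is positive by Lemma~\ref{lemma:surface}, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} C.~P. Anil Kumar, On the positivity conjecture for finite abelian $p$-groups, arXiv:2001.02523.
\bibitem{AP} C.~P. Anilkumar and A.~Prasad, Orbits of pairs in abelian groups, \emph{S\'em. Lothar. Combin.} 70, Art. B70h.
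\bibitem{BB} P.~Belkale and P.~Brosnan, Matroids, motives, and a conjecture of Kontsevich, \emph{Duke Math. J.} 116 (2003).
\bibitem{BDL} H.~Bercovici, K.~Dykema and W.~S. Li, The Horn inequalities for submodules, \emph{Acta Sci. Math. (Szeged)} 79 (2013).
\bibitem{Birkhoff} G.~Birkhoff, Subgroups of abelian groups, \emph{Proc. London Math. Soc.} (2) 38 (1935).
\bibitem{CDP} W.~Calvert, K.~Dutta and A.~Prasad, Degeneration and orbits of tuples and subgroups in an Abelian group, arXiv:1208.4902.
\bibitem{DP} K.~Dutta and A.~Prasad, Degenerations and orbits in finite abelian groups, \emph{J. Combin. Theory Ser. A} 118 (2011); arXiv:1005.5222.
\bibitem{Evseev} A.~Evseev, Conjugacy classes in parabolic subgroups of general linear groups, arXiv:0801.3178.
\bibitem{HRW} R.~Hunter, F.~Richman and E.~Walker, Finite direct sums of cyclic valuated $p$-groups, \emph{Pacific J. Math.} 69 (1977).
\bibitem{KKLPW} N.~Kaplan, S.~Kimport, R.~Lawrence, L.~Peilen and M.~Weinreich, Counting arcs in projective planes via Glynn's algorithm, arXiv:1612.05246.
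\bibitem{Katz} N.~M. Katz, appendix to T.~Hausel and F.~Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, \emph{Invent. Math.} 174 (2008).
\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{Miller} G.~A. Miller, Determination of all the characteristic subgroups of any abelian group, \emph{Amer. J. Math.} 27 (1905).
\bibitem{RW} F.~Richman and E.~A. Walker, Valuated groups, \emph{J. Algebra} 56 (1979).
\bibitem{RS} C.~M. Ringel and M.~Schmidmeier, Submodule categories of wild representation type, \emph{J. Pure Appl. Algebra} 205 (2006).
\bibitem{Schmidt} S.~Schmidt, On the quantum symmetry of distance-transitive graphs, \emph{Adv. Math.} 368 (2020).
\bibitem{SS} M.~Sch\"utt and T.~Shioda, Elliptic surfaces, \emph{Adv. Stud. Pure Math.} 60 (2010).
\bibitem{Sink} E.~Sink, Line configurations and K3 surfaces, arXiv:2312.07542.
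\end{thebibliography}
\end{document}
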